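# RANDOMLY GROWING BRAID ON THREE STRANDS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Mairesse and Mathéus expressed the drift of a nearest neighbor random walk on the braid group $B_3$, and the harmonic measure of its image modulo the center, through the unique solution of eight traffic equations. We give a short proof of this result. The solution is built from first entrance probabilities, and its uniqueness follows from a maximum principle. We also determine when the solution is strictly positive, which corrects the original statement in a degenerate case.

**1. Introduction.** Hang three strands side by side and, at each instant, cross two adjacent ones at random. The four possible crossings form a generating set $S=\{a,a^{-1},b,b^{-1}\}$ of the group $B_3=\langle a,b\mid aba=bab\rangle$, and the braid $X_n$ obtained after $n$ independent crossings performs a random walk. Some crossings undo earlier ones. If $|X_n|_S$ is the least number of crossings needed to draw $X_n$, what is $\gamma=\lim_n|X_n|_S/n$?

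Mairesse and Mathéus [10, Theorems 4.2 and 4.3] answered this question for a class of step distributions that contains those on $S$. They pass to the quotient $G$ of $B_3$ by its center and show that eight *traffic equations* have a unique solution $r$. From $r$ they obtain the harmonic measure on $G$, and then $\gamma$.

Their proof builds an auxiliary process of geodesics by coupling from the past. It uses the uniqueness of stationary measures on two boundaries, the Kakutani–Fan–Glicksberg fixed point theorem, the ergodicity of a skew product, and an algorithm for geodesics in $B_3$ proved elsewhere. The proof given here uses none of these. It has three steps.

(A) The walk on $G$ can only escape through a sequence of two-point cosets. The strong Markov property at these cosets produces $r$ and the harmonic measure together.

(B) The traffic equations say that a certain function on $G$ is harmonic away from two points. The normalization of $r$ says that this function has bounded sums over spheres. Spheres grow exponentially, so a maximum principle leaves room for only one such function.

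(C) The exponent sum of a braid determines the drift along the center. It also shows that the length of a braid is the maximum of four linear forms, which are the four regimes found in [10].

One point of [10] needs a correction. The solution $r$ is asserted there to be strictly positive, and this fails for some step distributions (Remark 4.2). We prove uniqueness among nonnegative solutions, find the exact condition for positivity, and establish the formulas in all cases. We do not revisit the closed forms for symmetric examples or the extension to dihedral Artin groups.

The method of step (A) goes back to Dynkin and Malyutov [3]. See [7] for its history and [4] for a recent use on the modular group. Traffic equations for groups with a tree-like structure come from [9], and drifts on amalgamated products are computed in [6]. The closest general result is that of Bordenave and Dubail [2]. They describe the harmonic measure of colored walks on free products by matrices of hitting probabilities, and characterize it by the nonnegative solution of matrix traffic equations, which they derive from stationarity. The walk on $G$ can be recast as a walk with two colors, and step (A) is in that spirit.

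The interpretation of $r$ through first entrances already appears in [11, Section 5]. There it is deduced from the main theorem by means of the Martin boundary, because the equations for the entrance probabilities may have several solutions. Step (B) removes this obstacle and lets us reverse the order of deduction. The maximum principle is a classical device, but we know of no earlier use of it in this form for traffic equations. Geodesics in $B_3$ were found by Berger [1] (see also [12]). Proposition 3.2 is a closed form of that result, with a direct proof.

**2. Preliminaries.** For a vector $x$ indexed by a finite set and a subset $A$, write $x(A)=\sum_{u\in A}x(u)$. The word length with respect to a generating set $A$ is $|\cdot|_A$.

A probability $\mu$ on a countable group is *generating* if its support generates the group as a semigroup. The associated random walk $(X_n)_n$ starts at $1$ and is multiplied on the right by independent increments of law $\mu$. Besides the strong Markov property and the law of large numbers, we use three standard facts.

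- A generating random walk on a finitely generated nonamenable group is transient [13].
- If $f\ge0$ satisfies $f(gh)\le f(g)+f(h)$ and $\mathbb Ef(X_1)<\infty$, then $f(X_n)/n$ converges a.s. to $\lim_n\mathbb Ef(X_n)/n$ (Kingman [8]).
- A finite Markov chain with a single closed class has a unique stationary law, to which its empirical frequencies converge a.s.

**3. The braid group on three strands.** Set $\Delta=aba=bab$ and $\sigma=(ab)^{-1}$. Then $a=\sigma\Delta$, $b=\Delta\sigma$, and $B_3=\langle\sigma,\Delta\mid\Delta^2=\sigma^{-3}\rangle$. Conjugation by $\Delta$ exchanges $a$ and $b$, and the center is $Z=\langle\Delta^2\rangle$. So $G=B_3/Z$ is the free product of $H=\{1,\Delta\}$ and $\{1,\sigma,\sigma^2\}$, and in particular it is nonamenable. Let $p:B_3\to G$ be the projection. We use the same symbol for a braid and its image.

Every $g\in G\setminus H$ has a unique reduced form

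$$g=\alpha\,\sigma^{i_1}\Delta\,\sigma^{i_2}\cdots\Delta\,\sigma^{i_m}\,\beta,\qquad \alpha,\beta\in H,\quad i_j\in\{1,2\}.\tag{1}$$

Set $m(g)=m$ and $\lambda(g)=i_1+\cdots+i_m$, with $m=\lambda=0$ on $H$. Both functions are unchanged under multiplication by $\Delta$ on either side. Both are subadditive, since reducing a product only merges powers of $\sigma$ and erases factors $\Delta^2$ and $\sigma^3$.

Set $\mathrm{First}(g)=a$ if $\alpha=1$, and $\mathrm{First}(g)=b$ otherwise. Set $\mathrm{Last}(g)=a$ if $\beta=\Delta$, and $\mathrm{Last}(g)=b$ otherwise. The eight elements with $m=1$ are called *letters*. They form the set $\Sigma=T\sqcup T\Delta$, where $T=\{a,b,ab,ba\}$ and $T\Delta=T^{-1}$.

| letter | $a$ | $b$ | $ab$ | $ba$ | $a\Delta$ | $b\Delta$ | $ab\Delta=b^{-1}$ | $ba\Delta=a^{-1}$ |
|---|---|---|---|---|---|---|---|---|
| form (1) | $\sigma\Delta$ | $\Delta\sigma$ | $\sigma^2$ | $\Delta\sigma^2\Delta$ | $\sigma$ | $\Delta\sigma\Delta$ | $\sigma^2\Delta$ | $\Delta\sigma^2$ |
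| First | $a$ | $b$ | $a$ | $b$ | $a$ | $b$ | $a$ | $b$ |
| Last | $a$ | $b$ | $b$ | $a$ | $b$ | $a$ | $a$ | $b$ |

For $i\in\{a,b\}$, let $\Sigma_i$ be the set of letters with $\mathrm{First}=i$, and $L_i$ the set of letters with $\mathrm{Last}=i$. Set $\mathrm{Next}(u)=\Sigma_{\mathrm{Last}(u)}$.

Call a product $gh$ *reduced* if $m(gh)=m(g)+m(h)$. This happens iff $g\in H$, or $h\in H$, or $\mathrm{Last}(g)=\mathrm{First}(h)$.

A *geodesic* is a word $v_1\cdots v_m$ of letters with $v_{j+1}\in\mathrm{Next}(v_j)$ for all $j$. The geodesics with product $g$ are obtained by cutting (1) into $m$ pieces, each inner $\Delta$ going to its left or to its right neighbor. Given $y:\Sigma\to\mathbb R_+$, define $\widehat y:G\to\mathbb R_+$ by

$$\widehat y(1)=1,\qquad\widehat y(\Delta)=0,\qquad\widehat y(g)=\sum_{\text{geodesics }v_1\cdots v_m\text{ of }g}y(v_1)\cdots y(v_m).$$

For every reduced product $gh$, we have

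$$\widehat y(gh)=\widehat y(g)\,\widehat y(h)+\widehat y(g\Delta)\,\widehat y(\Delta h).\tag{2}$$

This is clear if $g$ or $h$ is in $H$. Otherwise the two terms correspond to the two choices for the $\Delta$ at the junction.

The set $T$ contains exactly one letter for each value of First and each exponent. Hence exactly one geodesic has its letters in $T$ and its product in $gH$. We call it the *Garside word* $W(g)$; it is empty for $g\in H$. Its first $j$ letters encode $(\alpha,i_1,\dots,i_j)$.

LEMMA 3.1. *Let $g,h\in G$ and $v\in\Sigma$.*

(i) *$W(g)$ is a prefix of $W(gh)$ iff the product $gh$ is reduced.*

(ii) *$W(gv)$ is obtained from $W(g)$ by appending a letter, or by changing or erasing the last letter.*

(iii) *If $g,vg\notin H$, then $\mathrm{Last}(vg)=\mathrm{Last}(g)$.*

(iv) *If $W(g)$ starts with $u$, then $f(vg)-f(g)=f(vu)-f(u)$ for $f\in\{m,\lambda\}$.*

PROOF. If $W(g)$ is a prefix of $W(gh)$, the remaining letters form a geodesic of an element of $HhH$, so there are $m(h)$ of them. Conversely, in a reduced product the form (1) of $gh$ extends that of $g$, up to the final $\beta$. For (ii)–(iv), multiplying (1) by a letter on one side either adds a power of $\sigma$ on that side, or changes or erases the outermost one. The rest of the form is untouched. □

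*Computing lengths in $B_3$.* By the above, every braid is uniquely written $g=u_1\cdots u_m\Delta^k$, with $u_1\cdots u_m=W(p(g))$ and $k=k(g)\in\mathbb Z$. This is the normal form of Garside [5]. Regard $m$ and $\lambda$ as functions on $B_3$, and let $e:B_3\to\mathbb Z$ be the morphism with $e(a)=e(b)=1$. Since $e=\lambda$ on $T$, we have

$$e=\lambda+3k.\tag{3}$$

In particular, $k$ is superadditive. Inversion reverses (1) and replaces each exponent $i$ by $3-i$. With (3), this shows that it acts by

$$(m,\lambda,k)\longmapsto(m,\ 3m-\lambda,\ -k-m).\tag{4}$$

PROPOSITION 3.2. *For every braid $g$,*

$$|g|_S=\max\{\lambda+3k,\ \ \lambda+k,\ \ 2m-\lambda-k,\ \ -\lambda-3k\}.$$

PROOF. By (4), inversion reverses the order of the four terms, so both sides are invariant under inversion.

A word for $g$ with $n$ negative crossings has length $e+2n$. Since $k(a)=k(b)=0$ and $k(a^{-1})=k(b^{-1})=-1$, superadditivity gives $n\ge-k$. So $|g|_S$ is at least $e=\lambda+3k$ and at least $e-2k=\lambda+k$. Applying this to $g^{-1}$ gives the other two lower bounds.

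By (4), the quantity $k+\lambda-m$ changes sign under inversion. For the upper bound we may thus assume $-k\le\lambda-m$. Note that $\lambda-m$ is the number of letters $ab$ or $ba$ in the normal form. If $k\ge0$, the normal form is a positive word of length $\lambda+3k$. If $k<0$, move the $|k|$ factors $\Delta^{-1}$ to the left and absorb them into $|k|$ such letters, using $ab\Delta^{-1}=b^{-1}$ and $ba\Delta^{-1}=a^{-1}$. The resulting word has length $\lambda+k$. □

**4. Random walk on $B_3$.** Let $\nu$ be a generating probability on $B_3$, carried by $p^{-1}(\Sigma)=\{\Delta^jv:j\in\mathbb Z,\ v\in T\}$, with $\sum_x|x|_S\,\nu(x)<\infty$. Let $(X_n)_n$ be its random walk. Then $Y_n=p(X_n)$ is the random walk on $G$ with step law $\mu=\nu\circ p^{-1}$.

By transience, $m(Y_n)\to\infty$ a.s. By Lemma 3.1(ii), the words $W(Y_n)$ then converge letter by letter to an infinite word $Y_\infty\in T^{\mathbb N}$. Its law $\mu^\infty$ is the *harmonic measure*. With $S_+=\{a,b\}$, the drifts are the a.s. limits

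$$\gamma=\lim_n\frac{|X_n|_S}{n},\quad\gamma_\Sigma=\lim_n\frac{|Y_n|_\Sigma}{n},\quad\gamma_{S_+}=\lim_n\frac{|Y_n|_{S_+}}{n},\quad\gamma_\Delta=\lim_n\frac{k(X_n)}{n}.$$

Their existence is part of the proof below.

4.1. *Statements of the results.* The *traffic equations* are, for $u\in\Sigma$,

$$x(u)=\mu(u)\,x(\mathrm{Next}(u))+\sum_{vw=u}\mu(v)x(w)+\sum_{h\in H}\ \sum_{\substack{vw=h\\ hu\in\mathrm{Next}(w)}}\mu(v)\,\frac{x(w)}{x(\mathrm{Next}(w))}\,x(hu),\tag{5}$$

where $v,w$ range over $\Sigma$. This is the system (19) of [10], whose last two sums are the terms $h=1$ and $h=\Delta$. We solve it in

$$\mathcal B=\{x\in\mathbb R_+^\Sigma:\ x(\Sigma)=1,\ x(\Sigma_a)>0,\ x(\Sigma_b)>0\}.$$

THEOREM 4.1. *The traffic equations have exactly one solution $r$ in $\mathcal B$. For $u\in L_i$, we have $r(u)>0$ iff $\mu(L_i)>0$. In particular, if $\mu(L_a)\mu(L_b)>0$, then $r$ is the unique strictly positive solution of total mass one.*

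*Set $q(u)=r(u)/r(\mathrm{Next}(u))$ and $R(u)=r(u)+r(u\Delta)$. For every nonempty Garside word $u_1\cdots u_n$,*

$$\mu^\infty(u_1\cdots u_nT^{\mathbb N})=\sum q(v_1)\cdots q(v_{n-1})R(v_n),\tag{6}$$

*where the sum is over the geodesics $v_1\cdots v_n$ with the same product as $u_1\cdots u_n$.*

REMARK 4.2. The condition $\mu(L_a)\mu(L_b)>0$ holds when $\nu$ has support $S$, but it is not automatic. Let $\nu$ be uniform on $\{a^{-1},b,ab,(ab)^{-1}\}$. The semigroup generated contains $\sigma^{\pm1}$, hence $\Delta^{\pm2}$, and also $a^{-1}\sigma=\Delta^{-1}$. So $\nu$ is generating. Here $\mu$ is uniform on $L_b$, and $x=\mu$ solves (5): the equations read $\frac14=\frac18+\frac1{16}+\frac1{16}$ on $L_b$ and $0=0$ on $L_a$. By uniqueness there is no strictly positive solution of mass one, contrary to the statement of [10, Theorem 4.2].

Define a stochastic matrix $P$ on $\Sigma$ by $P_{u,v}=r(v)/r(\mathrm{Next}(u))$ for $v\in\mathrm{Next}(u)$, and $P_{u,v}=0$ otherwise.

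THEOREM 4.3. *The matrix $P$ has a unique stationary law $\mathfrak p$, which is strictly positive if $r$ is. For $i=1,2$, let $\mathfrak p(i)$ be the mass it gives to the letters with $\lambda=i$. Then*

$$\gamma_\Sigma=\sum_{u\in T}\Big[-\mu(u^{-1})-\mu(\Delta u^{-1})+\sum_{v:\,u\in\mathrm{Next}(v)}\mu(v)\Big]R(u),\tag{7}$$

$$\begin{aligned}\gamma_{S_+}=\sum_{u\in T}\Big[&-\big(\mu(u^{-1})+\mu(\Delta u^{-1})\big)\lambda(u)+\sum_{v:\,vu\in\Sigma}\mu(v)\big(\lambda(vu)-\lambda(u)\big)\\&+\sum_{v:\,u\in\mathrm{Next}(v)}\mu(v)\lambda(v)\Big]R(u),\end{aligned}\tag{8}$$

$$\gamma_\Delta=\sum_{u,v\in T}\ \sum_{j\in\mathbb Z}\big(j+\mathbf 1_{\{p(vu)\in T^{-1}\cup\{\Delta\}\}}\big)\,\nu(\Delta^jv)\,R(u),\tag{9}$$

$$\gamma_{S_+}=[\mathfrak p(1)+2\mathfrak p(2)]\,\gamma_\Sigma,\tag{10}$$

*and*

$$\gamma=\begin{cases}\gamma_{S_+}+3\gamma_\Delta,&\text{if }\gamma_\Delta\ge0,\\ \gamma_{S_+}+\gamma_\Delta,&\text{if }-\mathfrak p(2)\gamma_\Sigma\le\gamma_\Delta<0,\\ \gamma_{S_+}-\gamma_\Delta-2\mathfrak p(2)\gamma_\Sigma,&\text{if }-\gamma_\Sigma\le\gamma_\Delta<-\mathfrak p(2)\gamma_\Sigma,\\ -\gamma_{S_+}-3\gamma_\Delta,&\text{if }\gamma_\Delta<-\gamma_\Sigma.\end{cases}\tag{11}$$

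These are the formulas (23)–(27) of [10]. In (8), $\lambda$ is the $S_+$-length of a letter once its trailing $\Delta$ is dropped.

4.2. *Proof of Theorem* 4.1. For $g\in G$, let $F(g)$ be the probability that $(Y_n)_{n\ge0}$ visits the pair $gH$ and that the first visit is at $g$. Thus $F(1)=1$ and $F(\Delta)=0$. Conditioning on the first step gives

$$F(g)=\sum_{v\in\Sigma}\mu(v)F(v^{-1}g)\qquad(g\notin H).\tag{12}$$

Let $q$ be the restriction of $F$ to $\Sigma$. It will turn out to be the $q$ of the statement.

*The harmonic measure.* By Lemma 3.1(ii), the first time that $W(g)$ is a prefix of $W(Y_n)$, the two words are equal, that is, $Y_n\in gH$. So if $gh$ is reduced, the walk cannot reach $ghH$ before $gH$. The strong Markov property at the entrance into $gH$ gives $F(gh)=F(g)F(h)+F(g\Delta)F(\Delta h)$. By (2) and induction, $F=\widehat q$.

For $i\in\{a,b\}$, let $s(i)$ be the probability that the first letter of $Y_\infty$ is in $\Sigma_i$. The walk visits $\Delta$ with some probability $c>0$, and left multiplication by $\Delta$ exchanges the two values of First. Hence $s(a)\ge c\,s(b)$ and $s(b)\ge c\,s(a)$, so both are positive.

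Let $g\notin H$. By Lemma 3.1(i), $Y_\infty$ starts with $W(g)$ iff the walk enters $gH$, at some point $g'$, and the limit word of the subsequent increments starts in $\Sigma_{\mathrm{Last}(g')}$. The strong Markov property gives

$$\mu^\infty(W(g)T^{\mathbb N})=\sum_{g'\in gH}\widehat q(g')\,s(\mathrm{Last}(g')).\tag{13}$$

Define $r(u)=q(u)\,s(\mathrm{Last}(u))$ for $u\in\Sigma$. For $u\in T$, (13) reads $\mu^\infty(uT^{\mathbb N})=r(u)+r(u\Delta)$. Summing, we get $r(\Sigma_i)=s(i)$. So $r\in\mathcal B$ and $q(u)=r(u)/r(\mathrm{Next}(u))$. The geodesics of $g\Delta$ are those of $g$ with the last letter multiplied by $\Delta$. Therefore (13) is (6).

*Existence.* By (12), the next lemma shows that $r$ solves the traffic equations.

LEMMA 4.4. *Let $x\in\mathcal B$ and $y(u)=x(u)/x(\mathrm{Next}(u))$. Then $x$ solves (5) iff $\widehat y$ satisfies (12). Moreover, the sums of $\widehat y$ over the spheres $\{g:m(g)=n\}$ are bounded in $n$.*

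PROOF. Let $u\in\Sigma$, and sort the letters $v$ according to whether $m(v^{-1}u)$ is $0$, $1$ or $2$. In the last case, the geodesics of $v^{-1}u$ are $(v^{-1}h)(hu)$ for $h\in H$. Hence

$$\sum_v\mu(v)\widehat y(v^{-1}u)=\mu(u)+\sum_{vw=u}\mu(v)y(w)+\sum_{h\in H}\ \sum_{\substack{vw=h\\ hu\in\mathrm{Next}(w)}}\mu(v)y(w)y(hu).$$

The letter $w$ in the middle term and the letter $hu$ in the last term have the same Last as $u$. Multiplying by $x(\mathrm{Next}(u))$ therefore gives the right side of (5). So (5) is equivalent to (12) on $\Sigma$.

Any $g\notin H$ is a reduced product $ug'$ with $u\in\Sigma$. By Lemma 3.1(iii), the product $(v^{-1}u)g'$ is also reduced, so

$$\widehat y(v^{-1}g)=\widehat y(v^{-1}u)\,\widehat y(g')+\widehat y(v^{-1}u\Delta)\,\widehat y(\Delta g').$$

Averaging over $v$ and using (2), we see that (12) at $u$ and $u\Delta$ implies (12) at $g$.

Finally, the numbers

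$$y(v_1)\cdots y(v_n)\,x(\mathrm{Next}(v_n))=x(v_1)\prod_{j=1}^{n-1}\frac{x(v_{j+1})}{x(\mathrm{Next}(v_j))}$$

add up to $1$ over the geodesics of length $n$. So the sum of $\widehat y$ over a sphere is at most $1/\min_ix(\Sigma_i)$. □

*Uniqueness.* Let $x\in\mathcal B$ be any solution, with $y$ as in Lemma 4.4, and set $D=|\widehat y-\widehat q|$. This function vanishes on $H$, so

$$D(g)\le\sum_v\mu(v)D(v^{-1}g)\qquad\text{for all }g\in G.$$

Its sums over spheres are bounded by some constant $C$. Let $M=\sup D\le C$, and choose $g_j$ with $D(g_j)\to M$. Iterating the inequality gives, for all $h\in G$ and $t\ge1$,

$$M-D(g_j)\ge\mu^{*t}(h)\,\big(M-D(h^{-1}g_j)\big).$$

Since $\mu$ is generating, $D(h^{-1}g_j)\to M$ for every $h$. There are $2^{n+2}$ elements $h$ with $m(h)=n\ge1$, and for each $j$ the corresponding points $h^{-1}g_j$ lie on at most $2n+1$ spheres. Hence

$$2^{n+2}M\le(2n+1)\,C\qquad\text{for all }n\ge1.$$

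So $M=0$, that is, $y=q$.

Set $d(i)=x(\Sigma_i)/s(i)$. Then $y=q$ means that $x(u)=r(u)\,d(\mathrm{Last}(u))$. By Lemma 4.5 below, $r>0$ on $L_j$ for some $j$. Let $i$ be the other element of $\{a,b\}$. The identity

$$d(i)=\sum_{u\in\Sigma_i}\frac{r(u)}{s(i)}\,d(\mathrm{Last}(u))$$

expresses $d(i)$ as an average of $d(i)$ and $d(j)$, with positive weight on $d(j)$. Thus $d$ is constant, and $x=r$ since both have mass one.

*Positivity.* It remains to prove the following lemma. When $\nu$ has support $S$, it is immediate from (14) below, since each letter outside $S$ is a product of two letters of $S$.

LEMMA 4.5. *For $u\in L_j$, we have $q(u)>0$ iff $\mu(L_j)>0$.*

PROOF. Let $E$ be the support of $\mu$. If $q(u)>0$, then $u=v_1\cdots v_n$ with all $v_t\in E$ and no product $v_t\cdots v_n$ in $H$. By Lemma 3.1(iii), $v_n\in L_j$.

For the converse, keeping a single term in (12) gives, for letters $v,w$,

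$$q(v)\ge\mu(v),\qquad q(vw)\ge\mu(v)q(w)\quad\text{if }vw\in\Sigma,\tag{14}$$

$$q(\Delta w)\ge\mu(v)\,q(v^{-1}\Delta)\,q(w)\quad\text{if }\mathrm{First}(v)=\mathrm{First}(w).\tag{15}$$

Call $i\in\{a,b\}$ *open* if $q(v^{-1}\Delta)>0$ for some $v\in E\cap\Sigma_i$. By (14), this holds whenever $\Delta$ is a product of two or three letters of $E$, the first of which is in $\Sigma_i$.

The letters of $S$ are those with $\mathrm{First}=\mathrm{Last}$, namely the $\alpha\sigma^l\alpha\Delta$ with $\alpha\in H$. The other letters are the $\alpha\sigma^l\alpha$. They contain an even number of $\Delta$'s and generate a proper subgroup, so $E$ meets $S$.

We claim that $\mathrm{First}(v)$ is open for every $v\in E\cap S$.

- Suppose that $E$ contains a letter $z\notin S$. For a suitable $n\in\{1,2\}$, we have $\Delta=z^nv$ if $\mathrm{First}(z)=\mathrm{First}(v)$, and $\Delta=vz^n$ otherwise.
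- Suppose that $E\subset S$. The sets $\{a^{\pm1}\}$ and $\{b^{\pm1}\}$ generate cyclic groups, and all products from $\{a,b^{-1}\}$ or from $\{a^{-1},b\}$ are reduced. So $E$ lies in none of these four sets, and it contains $\{a,b\}$ or $\{a^{-1},b^{-1}\}$. The relation $\Delta=aba=bab$, or its inverse, shows that both values are open.

Now assume $\mu(L_j)>0$, and pick $w\in E\cap L_j$, inside $S$ if possible. If $w\notin S$, then any $v\in E\cap S$ has $\mathrm{First}(v)\ne j$, so $\mathrm{First}(v)=\mathrm{First}(w)$. In both cases $\mathrm{First}(w)$ is open.

Write $w=\alpha\sigma^l\beta$. By (14) and (15), $q$ is positive at $w$ and $\Delta w$. One of these two letters is $\beta\sigma^l\beta$. By (14), $q$ is then positive at $w'=w\cdot\beta\sigma^l\beta=\alpha\sigma^{2l}\beta$, and by (15) it is positive at $\Delta w'$. These four letters make up $L_j$. □

Theorem 4.1 is proved.

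4.3. *Proof of Theorem* 4.3. On $G$, the lengths $|\cdot|_\Sigma$ and $|\cdot|_{S_+}$ exceed $m$ and $\lambda$, respectively, by an amount between $0$ and $3$. The lower bounds follow from subadditivity and the upper bounds from the normal form. By Kingman's theorem, $\gamma_\Sigma$ and $\gamma_{S_+}$ thus exist, and they equal $\lim_n\mathbb Ef(Y_n)/n$ for $f=m$ and $f=\lambda$.

The variable $Y_{n+1}$ has the law of $vY_n$, where $v$ is an independent letter of law $\mu$. The first letter of $W(Y_n)$ converges a.s., and its limit has law $R$ on $T$. By Lemma 3.1(iv) and bounded convergence,

$$\mathbb Ef(Y_{n+1})-\mathbb Ef(Y_n)\longrightarrow\sum_{u\in T}\sum_{v\in\Sigma}\mu(v)\,[f(vu)-f(u)]\,R(u).\tag{16}$$

The Cesàro means have the same limit. Separating the cases $m(vu)=0,1,2$ gives (7) and (8).

The law of large numbers gives $e(X_n)/n\to\sum_x\nu(x)e(x)$ a.s. By (3), $\gamma_\Delta$ exists. By (16) and the equality $e=\lambda$ on $T$,

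$$\gamma_\Delta=\frac13\sum_{u\in T}\sum_x\nu(x)\,[e(x)+\lambda(u)-\lambda(xu)]\,R(u)=\sum_{u\in T}\sum_x\nu(x)\,k(xu)\,R(u).$$

For $x=\Delta^jv$ with $v\in T$, we have $k(xu)=j+k(vu)$. If $u\in\mathrm{Next}(v)$, then $vu$ is in normal form and $k(vu)=0$. Otherwise $vu$ is an alternating word of length $2$, $3$ or $4$. It then lies in $T$, $\{\Delta\}$ or $T\Delta$, and $k(vu)$ is $0$, $1$ or $1$, respectively. This proves (9).

Next, choose $j$ with $r>0$ on $L_j$. Under $P$, every letter leads to $L_j$ in one step, and the rows indexed by $L_j$ are all equal. So $P$ has a single closed class, and $\mathfrak p$ is unique. If $r>0$, then $P^2>0$ and $\mathfrak p>0$.

Let $(V_n)_{n\ge1}$ be the Markov chain with initial law $r$ and matrix $P$, and write $Y_\infty=\xi_1\xi_2\cdots$. Formula (6) says that $\xi_1\cdots\xi_n$ has the law of $W(V_1\cdots V_n)$. Hence the sequences $(\lambda(\xi_n))_n$ and $(\lambda(V_n))_n$ have the same law, and a.s.

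$$\lambda(\xi_1\cdots\xi_n)/n\longrightarrow\mathfrak p(1)+2\mathfrak p(2).$$

As seen in Section 4.2, there is a time $t_n\ge n$ with $W(Y_{t_n})=\xi_1\cdots\xi_n$. Letting $n\to\infty$ in

$$\frac{\lambda(Y_{t_n})}{t_n}=\frac{\lambda(\xi_1\cdots\xi_n)}{n}\cdot\frac{m(Y_{t_n})}{t_n}$$

gives (10).

Finally, Proposition 3.2 shows that $\gamma$ exists and that

$$\gamma=\max\{\gamma_{S_+}+3\gamma_\Delta,\ \ \gamma_{S_+}+\gamma_\Delta,\ \ 2\gamma_\Sigma-\gamma_{S_+}-\gamma_\Delta,\ \ -\gamma_{S_+}-3\gamma_\Delta\}.$$

By (10), these are the four expressions in (11). Subtracting from each term the next one gives

$$2\gamma_\Delta\ \le\ 2(\gamma_\Delta+\mathfrak p(2)\gamma_\Sigma)\ \le\ 2(\gamma_\Delta+\gamma_\Sigma).$$

The signs of these three differences locate the maximum, which yields (11). □

## REFERENCES

[1] Berger, M. A. (1994). Minimum crossing numbers for 3-braids. *J. Phys. A* **27** 6205–6213.

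[2] Bordenave, C. and Dubail, B. (2020). Markovian linearization of random walks on groups. arXiv:2011.14127.

[3] Dynkin, E. B. and Malyutov, M. B. (1961). Random walk on groups with a finite number of generators. *Soviet Math. Dokl.* **2** 399–402.

[4] Forghani, B. and Kaimanovich, V. A. (2025). Singularity of compound stationary measures. arXiv:2503.09770.

[5] Garside, F. A. (1969). The braid group and other groups. *Quart. J. Math. Oxford* **20** 235–254.

[6] Gilch, L. A. (2008). Rate of escape of random walks on regular languages and free products by amalgamation of finite groups. arXiv:0807.2264.

[7] Kaimanovich, V. A. Quasi-product and multiplicative Markov measures, Radon–Nikodym problem, random walks: the free group case. arXiv:2611.18853.

[8] Kingman, J. F. C. (1968). The ergodic theory of subadditive stochastic processes. *J. Roy. Statist. Soc. Ser. B* **30** 499–510.

[9] Mairesse, J. (2005). Random walks on groups and monoids with a Markovian harmonic measure. *Electron. J. Probab.* **10** 1417–1441.

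[10] Mairesse, J. and Mathéus, F. (2007). Randomly growing braid on three strands and the manta ray. *Ann. Appl. Probab.* **17** 502–536.

[11] Mairesse, J. and Mathéus, F. (2005). Appendix to the paper "Randomly growing braid on three strands and the manta ray." arXiv:math/0512391.

[12] Mairesse, J. and Mathéus, F. (2006). Growth series for Artin groups of dihedral type. *Internat. J. Algebra Comput.* **16** 1087–1107.

[13] Woess, W. (2000). *Random Walks on Infinite Graphs and Groups.* Cambridge Univ. Press.
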